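\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\cch{\mathcal{H}}
\newcommand\ccg{\mathcal{G}}
\newcommand\ccf{\mathcal{F}}
\newcommand\ccp{\mathcal{P}}
\newcommand\ccc{\mathcal{C}}
\newcommand\ccs{\mathcal{S}}
\newcommand\ccx{\mathcal{X}}
\newcommand\eps{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Loose Hamiltonian cycles and $(k-2)$-degree]{A short proof of the sharp $(k-2)$-degree condition for loose Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k\geq 4$ and $1\leq\ell<k/2$, Bastos, Mota, Schacht, Schnitzer, and Schulenburg determined the exact minimum $(k-2)$-degree that forces a Hamiltonian $\ell$-cycle in a large $k$-uniform hypergraph.
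We give a short proof of their theorem, including both the extremal and the non-extremal case, whose only external ingredients are Azuma's inequality and the local lemma.
\end{abstract}

\keywords{hypergraphs, Hamiltonian cycles, degree conditions}
\subjclass[2020]{05C65 (primary), 05C45 (secondary)}

\maketitle

\section{Introduction}

Let $\cch=(V,E)$ be a $k$-uniform hypergraph, so that $E$ is a subfamily of the family $V^{(k)}$ of $k$-subsets of $V$.
For $T\subseteq V$ we write $d(T)$ for the number of edges containing $T$ and $e(T)=e_{\cch}(T)$ for the number of edges contained in $T$.
The \emph{minimum $j$-degree} $\delta_j(\cch)$ is the least value of $d(T)$ on $V^{(j)}$.

For $1\leq\ell<k/2$, an \emph{$\ell$-cycle} is a cyclic sequence of edges in which neighbouring edges have exactly $\ell$ common vertices and all other pairs of edges are disjoint.
It is \emph{Hamiltonian} if it covers $V$, which requires $k-\ell$ to divide $n=|V|$.
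Degree conditions for such cycles were first obtained in terms of $\delta_{k-1}$.
The asymptotic threshold is due to K\"uhn and Osthus~\cite{KO} for $k=3$ and to H\`an and Schacht~\cite{HS} in general (see also~\cite{KKMO}), and the exact one to Han and Zhao~\cite{HZ1}.
For $\delta_{k-2}$, the case $k=3$ was solved asymptotically by Bu\ss, H\`an, and Schacht~\cite{BHS} and exactly by Han and Zhao~\cite{HZ2}.
Bastos, Mota, Schacht, Schnitzer, and Schulenburg~\cite{approx,sharp} did both for $k\geq4$.
Recently Lang and Sanhueza-Matamala~\cite{LS} derived the asymptotic result from a general framework based on blow-up covers.

The threshold comes from the following hypergraph $\ccx_{k,\ell}(n)$. Put
\[
 s=k-\ell,\qquad p=\frac1{2s},\qquad m=\frac ns,\qquad\text{and}\qquad a=\Big\lceil\frac m2\Big\rceil-1 .
\]
Take a set $A$ of $a$ vertices and all $k$-sets that meet it.
If $m$ is even, add all $k$-sets that contain a fixed $(\ell+1)$-set disjoint from $A$.
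A Hamiltonian $\ell$-cycle has $m$ edges, of which at most $2a$ meet $A$.
So one of its edges would avoid $A$ if $m$ is odd, and two would if $m$ is even, and both are impossible.
Let
\[
 h(x)=\binom x2+x(n-x-k+2)=x\Big(n-k+\frac32\Big)-\frac{x^2}2
\]
be the number of pairs in an $(n-k+2)$-set that meet a given $x$-subset. Then
\[
 \delta_{k-2}(\ccx_{k,\ell}(n))=h(a)+\iota,
\]
where $\iota=1$ if $\ell=1$ and $m$ is even, and $\iota=0$ otherwise.
We give a new proof of the main theorem of~\cite{sharp}.

\begin{theorem}[Main Result]\label{thm:main}
Let $k\geq4$ and $1\leq\ell<k/2$, and let $n$ be a sufficiently large multiple of $k-\ell$.
Every $k$-uniform hypergraph $\cch$ on $n$ vertices with
\begin{equation}\label{eq:deg}
 \delta_{k-2}(\cch)>\delta_{k-2}(\ccx_{k,\ell}(n))
\end{equation}
has a Hamiltonian $\ell$-cycle.
In particular, this holds if $\delta_{k-2}(\cch)\geq\frac{4(k-\ell)-1}{4(k-\ell)^2}\binom n2$.
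\end{theorem}

The second assertion follows from the first, because the last fraction equals $2p-p^2$ and
\[
 h(a)+1\leq h(pn)+1=\Big(p-\frac{p^2}2\Big)n^2-\Big(k-\frac32\Big)pn+1<(2p-p^2)\binom n2 .
\]
Call $\cch$ \emph{$\xi$-extremal} if some $B_0\subseteq V$ satisfies $|B_0|\geq(1-p-\xi)n$ and $e(B_0)\leq\xi n^k$.
As in~\cite{HZ1,sharp}, Theorem~\ref{thm:main} is the combination of two statements, in which $k$ and $\ell$ are as above and $\cch$ has $n$ vertices for a sufficiently large multiple $n$ of $s$.

\begin{theorem}[Non-extremal Case]\label{thm:nonext}
For every $\xi>0$, if $\cch$ satisfies~\eqref{eq:deg} and is not $\xi$-extremal, then it has a Hamiltonian $\ell$-cycle.
\end{theorem}

\begin{theorem}[Extremal Case]\label{thm:ext}
There is $\xi>0$ such that if $\cch$ satisfies~\eqref{eq:deg} and is $\xi$-extremal, then it has a Hamiltonian $\ell$-cycle.
\end{theorem}

The original proof is spread over three papers.
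Its non-extremal case occupies~\cite{approx} and uses absorption, a reservoir, the weak regularity lemma, and fractional tilings.
Its extremal case~\cite{sharp} relies on a Hamiltonian path lemma from~\cite{HZ1} and on a theorem of Frankl and F\"uredi~\cite{FF}.
We quote none of these results, and we need no reservoir, regularity lemma, or fractional tiling.

Section~\ref{sec:overview} explains the argument and reduces Theorem~\ref{thm:nonext} to two lemmas, which are proved in Sections~\ref{sec:abs} and~\ref{sec:til}.
Theorem~\ref{thm:ext} is proved in Section~\ref{sec:ext}.

\section{Overview}\label{sec:overview}

From now on $k$ and $\ell$ are fixed, $\cch=(V,E)$ satisfies~\eqref{eq:deg}, and $n$ is a multiple of $s$ that is large in terms of all other constants.
Constants hidden in $O(\cdot)$ depend only on $k$.
Since $k\geq4$ and $\ell<k/2$, we have $s\geq3$, that is, $p\leq1/6$ and $\ell+1\leq k-2$.
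Moreover $pn-1\leq a<pn$, so
\begin{equation}\label{eq:asymp}
 \delta_{k-2}(\cch)\geq(p-p^2/2)n^2-O(n).
\end{equation}

For $0\leq j\leq r/2$, a \emph{$j$-path} in an $r$-uniform hypergraph is a non-empty sequence of edges in which consecutive edges share exactly $j$ vertices and all other pairs are disjoint.
Its \emph{size} is its number of edges.
Its \emph{ends} are two disjoint $j$-sets, chosen in the first and in the last edge, that meet no other edge.
Paths are called disjoint if they have no common vertex.

The non-extremal case follows the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
For every $\beta>0$ there is $\eta>0$ such that, for large $n$, some $Z\subseteq V$ with $|Z|\leq\beta n$ has the following property.
If all but at most $\eta n$ vertices of $\cch-Z$ can be covered by at most $\eta n$ disjoint $\ell$-paths in $\cch-Z$, then $\cch$ has a Hamiltonian $\ell$-cycle.
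\end{lemma}

\begin{lemma}[Tiling Lemma]\label{lem:til}
For every $\xi>0$ there is $\beta>0$ such that the following holds for every $\eta>0$ and large $n$.
If $\cch$ is not $\xi$-extremal and $|Z|\leq\beta n$, then all but at most $\eta n$ vertices of $\cch-Z$ can be covered by at most $\eta n$ disjoint $\ell$-paths in $\cch-Z$.
\end{lemma}

Theorem~\ref{thm:nonext} follows by taking $\beta$ from Lemma~\ref{lem:til} and then $\eta$ and $Z$ from Lemma~\ref{lem:abs}.

The absorbers and connecting paths behind Lemma~\ref{lem:abs} are streamlined versions of those in~\cite{approx}.
The additional observation is that these absorbers can take in whole paths, which makes a reservoir unnecessary.

For Lemma~\ref{lem:til} we cut the vertex set into random blocks of constant size $w$ and process them one at a time, keeping a pool of uncovered vertices.
Many $(k-2)$-sets in the pool have the same link graph on a suitable new block, and paths in this graph lift to $\ell$-paths of $\cch$.
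In this way we cover at least $w$ vertices, so the pool does not grow.
Lifting paths from a common link on a small random set is an idea from the ``societies'' of Reiher, R\"odl, Ruci\'nski, Schacht, and Szemer\'edi~\cite{RRRSS} (see also~\cite{PRRS}).

In the extremal case we follow~\cite{HZ1,sharp} in splitting $V$ into sets $A$ and $B$ and first building a few short paths with typical ends, which cover the exceptional vertices and supply enough edges inside $B$.
We obtain the partition from a single minimisation.
We then put the short paths and the vertices of $A$ at prescribed places of the cycle, and one application of the local lemma fills all other places.
This last step is a variant of the packing argument of Lu and Sz\'ekely~\cite{LuSz}.

We close this section with three standard tools.

\begin{lemma}\label{lem:path}
Let $0\leq j\leq r/2$ and $d>0$.
An $r$-uniform hypergraph with at most $N$ vertices and at least $dN^r$ edges contains a $j$-path of size at least $dN/r$.
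\end{lemma}

\begin{proof}
While some $j$-set has positive degree less than $dN^{r-j}$, delete the edges containing it.
Fewer than $dN^r$ edges are deleted.
Take a longest $j$-path in what remains, and let $J$ be one of its ends.
Each of the at least $dN^{r-j}$ remaining edges through $J$ contains a further vertex of the path, and each such vertex lies in at most $N^{r-j-1}$ of them.
So the path has at least $dN$ vertices.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $Y$ be an $N$-set and $\zeta>0$.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{it:tuples} Suppose that $\ccf$ contains a proportion $\rho$ of the $q$-tuples of distinct elements of $Y$.
Among $r\leq N/q$ uniformly random disjoint $q$-tuples, at least $(\rho-\zeta)r$ belong to $\ccf$ with probability at least $1-2\exp(-\zeta^2r/(8q))$.
\item\label{it:sample} Let $\ccg$ be a $j$-uniform hypergraph on $Y$ and let $W\in Y^{(w)}$ be uniformly random, where $2j^2/\zeta\leq w\leq N$.
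Then $|e_{\ccg}(W)/w^j-e_{\ccg}(Y)/N^j|\leq\zeta$ with probability at least $1-2\exp(-\zeta^2w/8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be a function of a uniformly random sequence of $u$ distinct elements of $Y$ that changes by at most $C$ when two elements of $Y$ are interchanged.
Exposing the sequence term by term gives a martingale with differences at most $C$, so Azuma's inequality (see~\cite{McD}) yields $\mathbb P(|f-\mathbb Ef|\geq\lambda)\leq2\exp(-\lambda^2/(2C^2u))$.
For~\ref{it:tuples} take $u=qr$ and $C=2$.
For~\ref{it:sample} take $f=e_{\ccg}(W)/w^j$, $u=w$, and $C=1/w$, and note that $\mathbb Ef$ is within $j^2/w\leq\zeta/2$ of $e_{\ccg}(Y)/N^j$.
\end{proof}

Let $X$ and $Y$ be disjoint $N$-sets.
A \emph{pattern} is an injection from a $j$-subset of $X$ into $Y$, where $1\leq j\leq k$, and it \emph{uses} the elements of its domain and image.
Its \emph{weight} $(N-j)!/N!$ is the probability that a uniformly random bijection $X\to Y$ extends it.

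\begin{lemma}[Local lemma for bijections~\cite{ES,LuSz}]\label{lem:lll}
Consider a family of patterns in which, for each element of $X\cup Y$, the patterns using it have total weight at most $1/(8k)$.
Then some bijection $X\to Y$ extends no pattern of the family.
\end{lemma}

Indeed, Lu and Sz\'ekely~\cite{LuSz} show that joining two patterns when no bijection extends both defines a negative dependency graph for the corresponding events.
Joined patterns use a common element, so each neighbourhood has total weight at most $1/4$.
Hence the lopsided local lemma~\cite{ES} applies with each parameter equal to twice the weight of its pattern.

\section{Proof of the Absorbing Lemma}\label{sec:abs}

Summing~\eqref{eq:asymp} over $(k-2)$-sets gives a constant $c=c(k)>0$ with $d(T)\geq3cn^{k-|T|}$ whenever $|T|\leq k-2$.
A vertex outside $T$ lies in at most $n^{k-|T|-1}$ of these edges. Therefore:
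\begin{equation}\label{eq:extend}
\parbox{0.85\textwidth}{if $|T|\leq k-2$ and $|Z|\leq2cn$, then at least $cn^{k-|T|}$ sets $F\subseteq V\setminus(T\cup Z)$ satisfy $T\cup F\in E$.}
\end{equation}

\begin{lemma}\label{lem:connect}
Let $|Z|\leq cn$.
Any two disjoint $\ell$-sets $L$ and $L'$ are the ends of an $\ell$-path of size at most four whose other vertices avoid $Z$.
\end{lemma}

\begin{proof}
If $2\ell\leq k-2$, then~\eqref{eq:extend} gives a single edge. So let $k=2\ell+1$.
Using~\eqref{eq:extend}, choose for $i=1,\dots,\lfloor1/c\rfloor+1$ an $(\ell-1)$-set $X_i$ and edges
\[
 f_i=L\cup X_i\cup\{x_i,u_i\}\qquad\text{and}\qquad f_i'=L'\cup X_i\cup\{y_i,v_i\},
\]
always taking new vertices outside $Z$.
Each $(\ell+1)$-set $Q_i=X_i\cup\{x_i,y_i\}$ forms an edge with at least $cn^\ell$ sets $J\in V^{(\ell)}$ that avoid $Z$ and all the chosen edges.
Hence some $J$ works for two indices $i\neq j$, and $f_i,\ Q_i\cup J,\ Q_j\cup J,\ f_j'$ is the required path.
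\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
We regard an $\ell$-set as a \emph{trivial path}, both of whose ends are the set itself.
A \emph{piece} consists of a possibly trivial $\ell$-path $\ccp$ and a set $Y$ of $k-2\ell$ further vertices.
Its number of vertices is divisible by $s$.
If $L$ and $L'$ are the ends of $\ccp$, fix $y\in Y$ and put
\[
 T_1=L\cup\{y\}\qquad\text{and}\qquad T_2=L'\cup(Y\setminus\{y\}).
\]
These sets have sizes $\ell+1$ and $s-1$, both at most $k-2$.

Given any sets $T_1,T_2$ of these sizes, make the following choices by~\eqref{eq:extend}, each time with new vertices outside $T_1\cup T_2$.
\begin{enumerate}[label=\upshape(\roman*)]
\item For $i=1,2$ choose an ordered set $F_i$ with $f_i=T_i\cup F_i\in E$.
Then $|F_1|=s-1$ and $|F_2|=\ell+1$, so $|F_1\cup F_2|=k$.
Let $u_i$ be the first vertex of $F_i$ and $K_i$ the set of its first $\ell$ vertices.
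\item Choose $x_1,x_2$ with $g=\big((F_1\cup F_2)\setminus\{u_1,u_2\}\big)\cup\{x_1,x_2\}\in E$.
\item For $i=1,2$ choose an ordered $(s-1)$-set $R_i$ with $e_i=K_i\cup\{x_i\}\cup R_i\in E$.
\end{enumerate}
Call the resulting $(k+2s)$-tuple $(F_1,F_2,x_1,x_2,R_1,R_2)$ an \emph{absorber} for $(T_1,T_2)$.
There are at least $c^5n^{k+2s}$ of them.
The vertices of an absorber are spanned by the $\ell$-path $e_1,g,e_2$, whose ends we take to be the first $\ell$ vertices of $R_1$ and of $R_2$.
This path depends only on the tuple.
If $(T_1,T_2)$ comes from a piece $(\ccp,Y)$ disjoint from the absorber, then
\[
 e_1,\ f_1,\ \ccp,\ f_2,\ e_2
\]
is an $\ell$-path with the same ends that spans the absorber together with the piece.

We may assume $\beta\leq c$. Put $r=\lfloor\beta n/(7k)\rfloor$ and $\eta=c^5\beta/(30k)$.
There are at most $n^k$ pairs $(T_1,T_2)$.
So by Lemma~\ref{lem:conc}\ref{it:tuples} there are $r$ disjoint $(k+2s)$-tuples that include at least $c^5r/2\geq2\eta n$ absorbers for every pair.
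Discard the tuples that are absorbers for no pair, and use Lemma~\ref{lem:connect} repeatedly to join the paths of the others into an $\ell$-cycle $\ccc$.
This uses at most $(3k+4k)r\leq\beta n$ vertices. Let $Z=V(\ccc)$.

Now take $\ell$-paths in $\cch-Z$ as in the lemma.
Turn each into a piece by cutting off its last $s$ vertices and using $k-2\ell$ of them as $Y$.
At most $(\ell+1)\eta n\leq s\eta n$ vertices outside $Z$ lie in no piece, and their number is divisible by $s$.
Split them into $s$-sets, each of which is a piece with a trivial path.
We have partitioned $V\setminus Z$ into at most $2\eta n$ pieces.
Assign distinct absorbers in $\ccc$ to them greedily and insert the pieces to obtain a Hamiltonian $\ell$-cycle.
\end{proof}

\section{Proof of the Tiling Lemma}\label{sec:til}

Given $\xi$, fix constants with
\[
 \xi,\ \frac1k\gg\gamma\gg\beta .
\]
We may assume $\eta\leq\beta$, and as $\eta$ is arbitrary it suffices to leave at most $6\eta n$ vertices uncovered.
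Put $t=\lceil1/\eta\rceil$ and fix an integer $w$ that is large in terms of all these constants.
Let $V'=V\setminus Z$ and $N=|V'|$.
For a $(k-2)$-set $S\subseteq V'$, let $G_S$ be the graph on $V'$ whose edges are the pairs $uv$ with $S\cup\{u,v\}\in E$.

A \emph{tile} for $S$ is either a path with $t$ edges in $G_S$ or an $\ell$-path of size $t$ in $\cch$.
A $w$-set $W\subseteq V'$ is \emph{good} for $S$ if it contains at least $w/(st)=2pw/t$ disjoint tiles for $S$.

\begin{lemma}\label{lem:good}
For every $(k-2)$-set $S\subseteq V'$, a uniformly random $w$-subset $W$ of $V'$ is good for $S$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Write $G=G_S$. By~\eqref{eq:asymp}, $G$ has at least $(p-p^2/2-2\beta)N^2$ edges.
Call a vertex \emph{heavy} if its degree in $G$ is at least $3N/8$.
If there are at least $(p-\gamma)N$ heavy vertices (Case~1), let $A$ consist of $\lceil(p-\gamma)N\rceil$ of them.
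Otherwise (Case~2), let $A$ consist of all of them.
Put $B=V'\setminus A$, $\alpha=|A|/N$, and $\mu=p-\alpha>0$.

In Case~1 we have $\mu\leq\gamma$ and $|B|\geq(1-p-\xi)n$.
As $\cch$ is not $\xi$-extremal, $e_{\cch}(B)>\xi N^k$.
In Case~2 we have $\mu>\gamma$.
At most $(\alpha-\alpha^2/2)N^2$ pairs meet $A$, so
\[
 \frac{e_G(B)}{N^2}\geq\mu\Big(1-\frac{p+\alpha}2\Big)-2\beta\geq\frac56\mu-2\beta .
\]

By Lemma~\ref{lem:conc}\ref{it:sample}, with probability at least $1-\eta$ the ratios
\[
 \frac{|A\cap W|}w,\qquad\frac{e_G(B\cap W)}{w^2},\qquad\frac{e_{\cch}(B\cap W)}{w^k},\qquad\text{and}\qquad\frac{|N_G(v)\cap W|}w\ \text{ for all }v\in W
\]
are within $\beta$ of the corresponding ratios for $V'$.
(For the last ones, order $W$ randomly, condition on its $i$th vertex, and take a union bound over $i\leq w$.)
We show that any such $W$ is good by choosing tiles greedily in two rounds.
Note that by Lemma~\ref{lem:path} there is a further tile whenever the unused part of $W$ spans at least $\gamma w^k$ edges of $\cch$ or at least $\gamma w^2/900$ edges of $G$.

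In the first round we choose $r_1=\lceil(2\mu+\gamma/10)w/t\rceil$ tiles in $B\cap W$.
In Case~1 we take them from $\cch$.
They occupy at most $r_1kt\leq3k\gamma w$ vertices, so at every step at least $(\xi-\beta-3k\gamma)w^k\geq\gamma w^k$ edges are available.
In Case~2 we take them from $G$.
They occupy at most $r_1(t+1)\leq(2\mu+\gamma/10+\beta)w$ vertices, none of them heavy.
So at every step the number of available edges is at least
\[
 \Big(\frac56\mu-3\beta\Big)w^2-\Big(2\mu+\frac\gamma{10}+\beta\Big)\Big(\frac38+\beta\Big)w^2
 \geq\Big(\frac\mu{12}-\frac{3\gamma}{80}-4\beta\Big)w^2\geq\frac{\gamma w^2}{30}.
\]
In both cases the first round succeeds and uses at most $(2\mu+3k\gamma)w$ vertices.

In the second round we choose tiles in the bipartite subgraph of $G$ between $A\cap W$ and $B\cap W$.
Suppose that $r_2$ of them have been chosen and that $r_1+r_2<2pw/t$.
Then $r_2t<(2\alpha-\gamma/10)w$, so these tiles use at most
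\[
 r_2(t/2+1)\leq(\alpha-\gamma/20+\beta)w\leq\alpha w
\]
vertices on either side.
Hence at least $(\gamma/20-2\beta)w\geq\gamma w/30$ vertices of $A\cap W$ are unused.
Each of them is heavy, so its number of unused neighbours in $B\cap W$ is at least
\[
 \Big(\frac38-\beta-(\alpha+\beta)-(2\mu+3k\gamma)-\alpha\Big)w=\Big(\frac38-2p-3k\gamma-2\beta\Big)w\geq\frac w{30},
\]
as $p\leq1/6$.
Lemma~\ref{lem:path} gives another tile in the bipartite graph.
Thus we reach $2pw/t$ tiles.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:til}]
By Lemmas~\ref{lem:good} and~\ref{lem:conc}\ref{it:tuples}, there are $r=\lfloor N/w\rfloor$ disjoint $w$-subsets of $V'$, called \emph{blocks}, such that for every $S$ at most $2\eta r$ blocks fail to be good.
Take a maximal family of blocks whose union contains disjoint $\ell$-paths of size $t$ that cover all but at most $\eta n$ of its vertices.
Let $U$ be the set of uncovered vertices in this union.
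There are at most $n/t\leq\eta n$ paths.
If at most $4\eta r$ blocks lie outside the family, then at most $\eta n+4\eta n+w\leq6\eta n$ vertices of $V'$ are uncovered, and we are done.

Suppose that more than $4\eta r$ blocks lie outside the family.
Then $|U|>\eta n-w$, since otherwise we could add any of them.
For each $S\in U^{(k-2)}$ at least half of these blocks are good, so one of them, $W$, is good for at least half of all $S\in U^{(k-2)}$.
There are at most $2^{w^2}$ graphs on $W$.
Hence there is a family $\ccs\subseteq U^{(k-2)}$ of at least $2^{-w^2-1}\binom{|U|}{k-2}$ such sets that all have the same graph $G_S[W]$.
Fix at least $w/(st)$ disjoint tiles in $W$ for one member of $\ccs$. They are tiles for every member.

As $n$ is large, Lemma~\ref{lem:path} gives an $(\ell-1)$-path of size $w(t+1)$ in the $(k-2)$-uniform hypergraph $\ccs$, and hence $w$ disjoint $(\ell-1)$-paths of size $t$.
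To each tile $v_0v_1\dots v_t$ that is a graph path assign its own such path $S_1,\dots,S_t$, and replace the tile by the $\ell$-path with edges
\[
 S_i\cup\{v_{i-1},v_i\},\qquad i=1,\dots,t .
\]
We now have at least $w/(st)$ disjoint $\ell$-paths of size $t$ in $U\cup W$, each with more than $st$ vertices.
They leave at most $|U|\leq\eta n$ vertices of $U\cup W$ uncovered.
So $W$ can be added to the family, contrary to its maximality.
\end{proof}

\section{Proof of the Extremal Case}\label{sec:ext}

Fix $\eps\ll1/k$, put $\xi=\eps^4$, and suppose that $B_0$ shows $\cch$ to be $\xi$-extremal.
Choose a partition $V=A\cup B$ that minimises
\[
 e(B)+\eps n^{k-1}|A|,
\]
and put $q=a-|A|$.
Call a $k$-set \emph{missing} if it has exactly one vertex in $A$ and is not an edge.
Let $\bar d(T)$ be the number of missing sets containing $T$, and let $d_B(T)$ be the number of edges inside $B$ containing $T$.

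Moving one vertex cannot improve the partition, so
\begin{equation}\label{eq:move}
\parbox{0.85\textwidth}{$d_B(v)\leq\eps n^{k-1}$ for all $v\in B$, and every $x\in A$ forms an edge with at least $\eps n^{k-1}$ sets in $B^{(k-1)}$.}
\end{equation}
Comparing $B$ with $B_0$ and using $a\geq pn-1$ gives
\begin{equation}\label{eq:compare}
 e(B)-\eps qn^{k-1}\leq2\eps^4n^k .
\end{equation}
In particular $q\geq-2\eps^3n$ and $|A|\leq n/5$.
Every $S\in B^{(k-2)}$ has $d(S)\leq h(|A|)-\bar d(S)+d_B(S)$, so~\eqref{eq:deg} yields
\begin{equation}\label{eq:key}
 d_B(S)-\bar d(S)>h(a)-h(|A|)+\iota .
\end{equation}
The increments $h(x+1)-h(x)=n-k+1-x$ lie between $n/2$ and $n$ for $0\leq x\leq n/5$.
If $q\geq0$, then~\eqref{eq:key} gives $d_B(S)\geq qn/2$, and summing over $S$ we get
\begin{equation}\label{eq:many}
 e(B)\geq c'qn^{k-1}
\end{equation}
for some $c'=c'(k)>0$.
As $\eps\leq c'/2$, it follows from~\eqref{eq:compare} and~\eqref{eq:many} that $q\leq4\eps^4n/c'$.
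So, whatever the sign of $q$,
\[
 |q|=O(\eps^3n)\qquad\text{and}\qquad e(B)=O(\eps^4n^k).
\]
From~\eqref{eq:key} we also get $\bar d(S)\leq d_B(S)+2\eps^3n^2$.
Summing this over all $S\in B^{(k-2)}$ that contain a given set $T\subseteq B$ with $|T|\leq k-2$ gives
\begin{equation}\label{eq:missing}
 \bar d(T)\leq k^2d_B(T)+2\eps^3n^{k-|T|}.
\end{equation}

With $T=\emptyset$ this shows that there are $O(\eps^3n^k)$ missing sets.
Hence the set
\[
 A_1=\{x\in A\colon\bar d(x)>\eps n^{k-1}\}
\]
has size $O(\eps^2n)$. Put $A'=A\setminus A_1$.
Call $L\in B^{(\ell)}$ \emph{typical} if $d_B(L)\leq\eps n^s$.
By the bound on $e(B)$, only $O(\eps^3n^\ell)$ sets in $B^{(\ell)}$ are not typical.
Finally, \eqref{eq:move} and~\eqref{eq:missing} imply
\begin{equation}\label{eq:typical}
 \bar d(v)=O(\eps n^{k-1})\ \text{ for }v\in B\qquad\text{and}\qquad\bar d(L)=O(\eps n^s)\ \text{ for typical }L .
\end{equation}

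The next lemma is needed only when $q=0$ and $m$ is even.
For $\ell\geq2$ it is a weak form of the theorem of Frankl and F\"uredi~\cite{FF}, for which we include a direct argument.

\begin{lemma}\label{lem:two}
Let $\ccg$ be a $k$-uniform hypergraph on sufficiently many vertices with $\delta_{k-2}(\ccg)\geq1$, and with $\delta_{k-2}(\ccg)\geq2$ if $\ell=1$.
Then some two edges of $\ccg$ have exactly $0$ or $\ell$ common vertices.
\end{lemma}

\begin{proof}
Suppose not.
If $\ell=1$, fix an edge $e$ and two disjoint $(k-2)$-sets outside $e$.
Each of them extends to an edge by at least two pairs, and all these pairs must lie in $e$.
Extending the two sets by different pairs gives two edges with at most one common vertex, a contradiction.

Let $\ell\geq2$, and let $N$ be the number of vertices.
For every set $L$ of size $0$ or $\ell$, fix an edge $g(L)\supseteq L$ and say that $L$ \emph{points to} the vertices of $g(L)\setminus L$.
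By assumption, if $L$ lies in an edge $e$, then it points to some vertex of $e\setminus L$.

Given an edge $e$, let $z\in e$ be a vertex to which $\emptyset$ points.
Let $Q\subseteq e\setminus\{z\}$ consist of the vertices pointed to by some $\ell$-set $L$ with $z\in L\subseteq e$.
No such $L$ contains $Q$, so $|Q|\geq\ell\geq2$.
Take distinct $x,y\in Q$ and an $\ell$-set $L$ with $z\in L\subseteq e\setminus\{x,y\}$.
It points to some $v\in e\setminus L$, and by symmetry we may assume $v\neq x$.
Now $e$ arises from $e\setminus\{z,v,x\}$ by adding $z$, $v$, and $x$ in this order, and each added vertex is pointed to by a subset of the vertices already present.
There are at most $k2^k$ options in each step, so $\ccg$ has $O(N^{k-3})$ edges.
But it has at least $\binom N{k-2}/\binom k2$ edges, a contradiction.
\end{proof}

\begin{lemma}\label{lem:forest}
There is a family $\ccf$ of disjoint $\ell$-paths in $\cch$ with typical ends that has $O(\eps^2n)$ vertices and at least $m-2|A'|$ edges in total, and satisfies $V(\ccf)\cap A=A_1$.
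\end{lemma}

\begin{proof}
Let $D=m-2|A|$, which is $2q+1$ for odd $m$ and $2q+2$ for even $m$.
We first find disjoint $\ell$-paths inside $B$ with $\max\{D,0\}$ edges in total.
For $q<0$ there is nothing to do.
For $q=0$, inequality~\eqref{eq:key} gives $d_B(S)>\iota$ for all $S\in B^{(k-2)}$.
So we can take a single edge if $m$ is odd and apply Lemma~\ref{lem:two} to $\cch[B]$ if $m$ is even.
For $q\geq1$, by~\eqref{eq:move} and~\eqref{eq:many} a maximal matching in $\cch[B]$ has at least $c'q/(k\eps)\geq4q\geq D$ edges, and we keep $D$ of them.

In what follows we add one path of size two for each vertex of $A_1$ and then at most two edges to each path.
So only $O(\eps^2n)$ vertices are ever used.

Consider the vertices $x\in A_1$ in turn.
By~\eqref{eq:move}, $x$ forms an edge with at least $\eps n^{k-1}/2$ sets of $k-1$ unused vertices of $B$.
By Lemma~\ref{lem:path}, two of these sets share exactly $\ell-1$ vertices.
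Adding $x$ to both gives an $\ell$-path of size two with ends in $B$.
After this step we have at least $D+2|A_1|=m-2|A'|$ edges.

Finally, consider in turn each end $L$ that is not typical.
It lies in more than $\eps n^s$ edges inside $B$.
Only $O(\eps^2n^s)$ of them contain, outside $L$, a used vertex or an $\ell$-set that is not typical.
Any other one extends the path and provides a typical end in place of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Take $\ccf$ from Lemma~\ref{lem:forest}, let $f$ be its total number of edges, and put $B'=B\setminus V(\ccf)$.
Since $m=2pn$, $f=O(\eps^2n)$, and $|A'|=(p+O(\eps^2))n$, we have
\begin{equation}\label{eq:count}
 |A'|\leq m-f\leq2|A'|,
\end{equation}
where the upper bound comes from the lemma.
For each end $L$ of a path in $\ccf$, the numbers $\bar d(L\cup\{x\})$ with $x\in A$ sum to $\bar d(L)$.
So by~\eqref{eq:typical} at least half of the vertices $x\in A'$ satisfy $\bar d(L\cup\{x\})=O(\eps n^{s-1})$.
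Choose such a vertex $x_L$ for every end $L$, with distinct vertices for distinct ends.

Let $\ccc$ be an abstract $\ell$-cycle with $m$ edges, whose $n$ vertices we call \emph{positions}.
By~\eqref{eq:count} we can cut its cyclic sequence of edges into one segment for each path of $\ccf$, of the same size as that path, and $|A'|$ further segments of size one or two, called \emph{links}.
As $|A'|\geq2|\ccf|$, we may do so with at least two links between consecutive path segments.
Place each path of $\ccf$ on its segment, with its ends on the positions shared with the neighbouring links.
Each link has a position that lies in all of its edges and in no other edge; for a link of size one this uses $k>2\ell$.
Place the vertices of $A'$ on these positions, one for each link, putting $x_L$ in the link that meets $L$.
Let $X$ be the set of positions still empty, so that $|X|=|B'|\geq n/2$.

For an edge $e$ of a link, let $T_e$ be the set of vertices already placed on it.
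Either $T_e=\{x\}$ with $x\in A'$, or $T_e=L\cup\{x_L\}$ for an end $L$, and only $O(\eps^2n)$ edges are of the second kind.
In both cases, with $j_e=|e\cap X|=k-|T_e|$, we have
\begin{equation}\label{eq:edge}
 \bar d(T_e)=O(\eps n^{j_e}).
\end{equation}
For every such $e$, forbid each pattern $e\cap X\to B'$ whose image forms a missing set with $T_e$.
Such a pattern has weight $O(n^{-j_e})$.
We check the hypothesis of Lemma~\ref{lem:lll}.

A position lies in at most two edges, so by~\eqref{eq:edge} the forbidden patterns using it have total weight $O(\eps)$.
Now let $v\in B'$.
Each vertex of $A'$ is placed on at most two edges.
So the edges of the first kind give at most $2(k-1)!\,\bar d(v)$ forbidden patterns using $v$, and these have total weight $O(\eps)$ by~\eqref{eq:typical}.
An edge $e$ of the second kind gives at most $kn^{j_e-1}$ patterns using $v$, of total weight $O(1/n)$, so all these edges together contribute $O(\eps^2)$.

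As $\eps\ll1/k$, Lemma~\ref{lem:lll} provides a bijection $X\to B'$ that extends no forbidden pattern.
Under this bijection every edge of a link becomes a $k$-set that has exactly one vertex in $A$ and is not missing, that is, an edge of $\cch$.
The remaining edges of $\ccc$ carry the paths of $\ccf$.
So $\ccc$ becomes a Hamiltonian $\ell$-cycle of $\cch$.
\end{proof}

\end{document}
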